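\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\mm}{\mathfrak m}\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}\newcommand{\cF}{\mathcal F}
\newcommand{\bs}{\mathbf s}\newcommand{\sat}{\mathrm{sat}}\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ass}{Ass}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

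\begin{document}
\title{Asymptotic coefficients and saturated powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ and $J$ be ideals of a Noetherian local ring $R$, and let $f(k)$ be the multiplicity of $(I^k:J^\infty)/I^k$. We show that $f$ is eventually zero or $f(k)=ak^c+O(k^{c-1})$ with $a>0$ and $c\in\mathbb N$. No finite generation is assumed, and the same holds for modules. If $R$ is excellent and normal and the ideals $I^k:J^\infty$ are integrally closed, then $f(k)=ak^c+bk^{c-1}+O(k^{c-2}\log k)$. A second coefficient also exists whenever $\bigoplus_k I^k:J^\infty$ is finitely generated. It need not exist in general, even for graded ideals in three variables.
\end{abstract}
\maketitle

\section*{Introduction}

The starting point of this paper is the main result of Herzog, Puthenpurakal and Verma \cite[Theorems 2.5 and 3.2]{HPV}. Let $I$ be an ideal of positive grade in a local ring $(R,\mm)$, and let $(I_k)$ be a filtration with $I^k\subset I_k$ whose Rees algebra is finitely generated. They proved that the multiplicity $e_0(I_k/I^k)$ is eventually a quasi-polynomial with constant leading coefficient. Their theorem was designed for the generalized symbolic powers $I_k(J)=I^k:J^\infty$, which include the saturated and the ordinary symbolic powers. For these it gives
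\[
f(k):=e_0(I_k(J)/I^k)=ak^c+O(k^{c-1}),\qquad a>0,\ c\in\mathbb N,
\]
provided that $\bigoplus_kI_k(J)$ is finitely generated and $f$ is not eventually zero. Finite generation often fails, and the leading coefficient can then be irrational \cite{CHST}. So one is led to ask:
\begin{equation*}
\text{Does this estimate hold in general, and does $f$ have a second coefficient?}\tag{$*$}
\end{equation*}

Let us recall what is known. Cutkosky proved that $\ell((I^k)^{\sat}/I^k)/k^{\dim R}$ converges, first for analytically unramified rings \cite{C1} and recently for all local rings \cite{C2}. This limit, the $\varepsilon$-multiplicity up to a factor, may be zero, and the proofs give no rate of convergence. Ideals of small analytic spread are treated in \cite{CHS}. Puthenpurakal \cite{P} showed that the second coefficient of $f$ is constant if $I$ and $J$ are monomial ideals and $I$ has height at least two and is generated in one degree.

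Our main result, Theorem \ref{main}, answers $(*)$. The estimate above holds for every local ring and every finitely generated module. A second coefficient exists if $\bigoplus_kI_k(J)$ is finitely generated. It also exists, without finite generation, if $R$ is excellent and normal and the ideals $I_k(J)$ are integrally closed. This covers the symbolic powers of all radical ideals in polynomial rings. On the other hand, Example \ref{wild} shows that there is no second coefficient in general, so our first error term is optimal. Example \ref{third} shows that a third coefficient need not exist even for monomial ideals. We confine ourselves to the filtrations $I_k(J)$, because for arbitrary Noetherian filtrations the second coefficient already oscillates for $I_k=(x^{\lceil k/2\rceil})$ and $I=(x)$ in $K[[x]]$.

The main technical tool is Theorem \ref{ann} in Section 2. It provides one ideal of height two in the normalized Rees algebra that kills a whole family of Koszul homology modules of the saturated Rees algebra. The proof adapts the multiplier ideal approach to Fujita approximation \cite{DEL}, using variants of the stable sections of \cite{BMP} and \cite{HLS}. Gabber's local uniformization is used to obtain uniform annihilators, as it is in \cite{MMRS}. In Section 3 we deduce that high differences of the length function are small, which forces the function to be close to a polynomial. Section 4 reduces the general case to this one. The analogous second coefficient for big line bundles is discussed by Li \cite[Section 4]{Li}; see also \cite{Tr}.

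Two points remain open. We can remove the factor $\log k$ from Theorem \ref{main}(b) only for $F$-finite rings, and we do not know whether an example like \ref{wild} exists in characteristic zero.

\section{Asymptotic behavior of multiplicity}

Let $(R,\mm)$ be a Noetherian local ring, $I\subset\mm$ and $J$ ideals, and $M$ a finitely generated $R$-module. Graded ideals in polynomial rings are covered by localizing. We put
\[
f(k)=e_0\bigl(H^0_J(M/I^kM)\bigr)=e_0\bigl((I^kM:_MJ^\infty)/I^kM\bigr).
\]
The set $\Ass H^0_J(M/I^kM)=\Ass(M/I^kM)\cap V(J)$ is constant for $k\gg0$ by \cite{Br}. If it is empty, then $f$ is eventually zero. We assume that it is not, and let $\pp_1,\dots,\pp_m$ be its members of maximal dimension. By the associativity formula,
\begin{equation}\label{assoc}
f(k)=\sum_ie_0(R/\pp_i)\,\ell\bigl(H^0_{\pp_i}(M_{\pp_i}/I^kM_{\pp_i})\bigr)\quad\text{for }k\gg0.
\end{equation}

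\begin{Theorem}\label{main}
There are an integer $c\geq0$ and a real number $a>0$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $f(k)=ak^c+O(k^{c-1})$.
\item If $M=R$ is excellent and normal and $I_k(J)$ is integrally closed for $k\gg0$, then there is $b\in\mathbb R$ with
\[
f(k)=ak^c+bk^{c-1}+O(k^{c-2}\log k).
\]
If moreover $R$ is $F$-finite of characteristic $p$, the error is $O(k^{c-2})$.
\item If $M=R$ and $\bigoplus_kI_k(J)$ is a finitely generated $R$-algebra, then $f(k)=ak^c+bk^{c-1}+O(k^{c-2})$ with $a,b\in\mathbb Q$.
\end{enumerate}
\end{Theorem}

The proof is completed in Section 4.

\begin{Corollary}
Let $S$ be a polynomial ring over a field. The expansion in {\rm(b)} holds for $e_0(I^{(k)}/I^k)$ for every graded radical ideal $I\subset S$. The expansion in {\rm(c)} holds for $e_0(I_k(J)/I^k)$ for all monomial ideals $I,J\subset S$. (Functions that are eventually zero are excluded.)
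\end{Corollary}

\begin{proof}
One has $I^{(k)}=I_k(J)$, where $J$ is the intersection of the nonminimal primes in $\bigcup_k\Ass S/I^k$. If $I$ is radical, then $I^{(k)}$ is integrally closed, since the powers of the maximal ideal of a regular local ring are. For monomial ideals, $\bigoplus_kI_k(J)$ is finitely generated by \cite[3.2]{HHT}.
\end{proof}

We give two examples concerning the error terms. In both, $S=K[x,y,z]$, $J=\mm=(x,y,z)$ and $I=\fa\fb$. Here $\fa^k$ and $\fb^k$ are primary to two different primes of height two, so that $(I^k)^{\sat}=\fa^k\cap\fb^k$ and $f(k)=\ell(\Tor_1(S/\fa^k,S/\fb^k))$. The module $S/\fa^k$ has projective dimension two. Hence $\Tor_2$ is a finite length submodule of a sum of copies of $S/\fb^k$, and is zero. The alternating sum of the Hilbert series of the $\Tor_i$ is $(1-T)^3$ times the product of those of $S/\fa^k$ and $S/\fb^k$, so it vanishes at $T=1$. Therefore
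\begin{equation}\label{tor}
f(k)=\ell(S/(\fa^k+\fb^k)),\qquad c=3.
\end{equation}

\begin{Example}\label{wild}
Let $K$ have prime characteristic $p\neq3$, and let $\fa=(x^3,y^3)$ and $\fb=(x-y,z)^4$. We show that there is no $b$ with $f(k)=ak^3+bk^2+o(k^2)$.

By \eqref{tor}, $f(k)=\sum_{j=1}^{4k}\ell\bigl(K[x,y]/(\fa^k,(x-y)^j)\bigr)$. Put $s=x/y$ and $w=s^3$. The degree $n$ part of the $j$th quotient has dimension $\min(j,n+1)$, minus the number of those vanishing orders at $s=1$ of the space $(\fa^k)_n$ which are less than $j$. This space is zero for $n<3k$, has orders $0,\dots,k$ for $n=3k$, and contains all forms for $n\geq3k+2$. For $n=3k+1$ it is
\[
V_k=\{G(w)+sG'(w):\ G,G'\text{ polynomials of degree}\leq k\},
\]
with orders $o_0<\dots<o_{2k+1}\leq3k+1$, say. Summing over $j$ and $n$ we find that for $k\geq2$ the function $f(k)$ differs from $\omega(k)=\sum_i(o_i-i)\geq0$ by a polynomial.

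Let $q=p^{2e}=3m+1$. Then $sw^m-1=(s-1)^q\in V_m$. Suppose $G+sG'\in V_m$ has order at least $2m+1$. Then so does
\[
w^m(G+sG')-(sw^m-1)G'=w^mG+G',
\]
which has degree at most $2m$ in $w$ and is therefore zero. So $G+sG'$ is a scalar multiple of $sw^m-1$. Thus the orders of $V_m$ are $0,\dots,2m,3m+1$, and $\omega(m)=m$.

Now let $k=m+n$ with $n=\lfloor m/2\rfloor$. The space $V_k$ contains $(w-1)^i(s-1)^q$ for $0\leq i\leq n$. Hence $o_{2k+1-n+i}\geq q+i$, and $\omega(k)\geq(n+1)(m-n)\geq k^2/9$. So $\omega(k)/k^2$ has lower limit $0$ and upper limit at least $1/9$. It follows that $\omega(k)$ is not a polynomial plus $o(k^2)$.
\end{Example}

\begin{Example}\label{third}
Let $K$ be any field, $\fa=(x^2,y)$ and $\fb=(x,z)(x^2,z)$. The hypotheses of both (b) and (c) hold. Counting the monomials outside $\fa^k+\fb^k$ in which $x$ has exponent $2k-j$ gives
\[
f(k)=\sum_{j=1}^{2k}j\lceil j/2\rceil+\sum_{j=0}^k\lceil j/2\rceil\lceil(k-j)/2\rceil .
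\]
The first sum is a polynomial in $k$. The second has generating function $T^2(1-T)^{-2}(1-T^2)^{-2}$, with a double pole at $-1$. So the coefficient of $k^{c-2}=k$ depends on the parity of $k$.
\end{Example}

\section{Koszul homology of the saturated Rees algebra}

In this section and the next, $R$ is a complete normal local domain of dimension $d\geq2$ with infinite residue field, and $0\neq I\subset\mm$. Let $L$ be the fraction field of $R$, and $U=\Spec R\setminus\{\mm\}$. We put
\[
A_k=\ol{I^k},\quad B_k=A_k:\mm^\infty,\quad A=\bigoplus_{k\geq0}A_kt^k\subset B=\bigoplus_{k\geq0}B_kt^k.
\]
The ring $A$ is a normal domain of dimension $d+1$, finite over $R[It]$, while $B$ need not be Noetherian. For a torsion-free $R$-module $N$ write $D(N)=\Gamma(U,\widetilde N)$. Then $D(R)=R$ and $D(A_k)=B_k$.

We say that elements $s_i\in B_{k_i}$ $(1\leq i\leq r)$ are \emph{base point free} if, as sections of the line bundles $B_{k_i}\cO$, they have no common zero on the blow-up of $B_{k_1}\cdots B_{k_r}$. The unit ideal has infinite height.

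\begin{Theorem}\label{ann}
For each $r$ there are an integer $k_*$ and a graded ideal $\fc\subset A$ of height at least two such that
\[
\fc\cdot H_j(s_1t^{k_1},\dots,s_rt^{k_r};B)_n=0
\]
for all $j$, all $k_1,\dots,k_r\geq k_*$, all base point free $s_i\in B_{k_i}$, and all $n\geq k_1+\dots+k_r$.
\end{Theorem}

The proof needs some preparation. A \emph{model} is a normal integral projective $R$-scheme $Y$ whose function field is a finite extension of $L$ inside a fixed algebraic closure $\ol L$. The models form a directed system under domination, and we use the same symbol for a line bundle and its pull-backs. The local rings of $Y$ at closed points have dimension $d$, and the closed fibre has dimension less than $d$. We write $H^i_\mm(Y,-)$ for cohomology with support in the closed fibre. Three known results will be used.

\smallskip\noindent(V) \emph{If $\cM$ is a globally generated line bundle on a model, then $\varinjlim_{Y}H^i_\mm(Y,\cM^{-1})=0$ for $i\neq d$.} Note that $\cM$ is big over $R$, as the generic fibre is a point. In residue characteristic $p$, every class of degree $i<d$ dies in a finite cover by Bhatt's vanishing theorem \cite{Bh}, \cite[Corollary 3.7]{BMP}. In residue characteristic zero the regular models are cofinal by Hironaka's theorem, and on them the groups vanish by \cite[Theorem B$^*$]{Mu}.

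\smallskip\noindent(D) \emph{For coherent $\cF$ on a model $Y$, the Matlis dual of $H^d_\mm(Y,\cF)$ is naturally $\Hom(\cF,\omega_Y)$} \cite[p.~188]{Lip}. The canonical sheaf $\omega_Y$ is torsion-free, and is invertible at regular points.

\smallskip\noindent(G) \emph{There are finitely many models $Y_1,\dots,Y_m$, on which $I$ is invertible, such that every valuation of $L$ that is nonnegative on $R$ has an extension to $\ol L$ that is nonnegative on $\cO_{Y_i,\xi}$ for some $i$ and some regular closed point $\xi\in Y_i$.} Indeed, by Gabber's theorem \cite[VII, 1.1 and II, 3.2.1]{ILO} there are finitely many regular integral affine schemes, of finite type, dominant and generically finite over the blow-up of $I$, such that every valuation ring of $L$ containing $R$ has an extension with centre on one of them. Let the $Y_i$ be normal projective closures of these over the blow-up. To get a closed centre, apply this to a minimal valuation ring between $R$ and the given one; its residue field is algebraic over $R/\mm$.

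\smallskip
For a line bundle $\cM$ on a model $Y$ put $E(\cM)=\varinjlim_{Y'}H^d_\mm(Y',\cM^{-1})$, and let $\Omega(\cM)$ be its Matlis dual. A section of $\cM'$ induces a map $\Omega(\cM)\to\Omega(\cM\otimes\cM')$. By (D), an element $\varphi\in\Omega(\cM)$ gives compatible maps $\pi_*\cO_{Y'}\to\omega_Y\otimes\cM$ for the finite covers $\pi\colon Y'\to Y$. They define a map $\varphi_Y$ from $\ol L$ to the rational sections of $\omega_Y\otimes\cM$, linear over the function field of $Y$. If $Y'\to Y$ is birational, then $\varphi_{Y'}(1)$ and $\varphi_Y(1)$ agree wherever $Y'\to Y$ is an isomorphism.

\begin{Lemma}\label{skoda}
Let $\cM_0,\dots,\cM_r$ be globally generated line bundles on a model, and let $s_i\in H^0(\cM_i)$, $1\leq i\leq r$, have no common zero. For $\Lambda\subset\{1,\dots,r\}$ put $\cM_\Lambda=\cM_0\otimes\bigotimes_{i\in\Lambda}\cM_i$. Then the Koszul complex of the $s_i$ with terms $\Omega(\cM_\Lambda)$ is exact. In particular, if $H$ is very ample, then $\Omega(H^j)=H^0(H^{j-d})\,\Omega(H^d)$ for $j\geq d$.
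\end{Lemma}

\begin{proof}
The Koszul complex with terms $\cM_\Lambda^{-1}$ is exact on every dominating model. By (V) it stays exact under $\varinjlim H^d_\mm$. Now dualize. For the last assertion take $\cM_0=H^{j-d}$ and $d$ sections of $H$ without common zero, and use induction on $j$.
\end{proof}

Let $\xi$ be a regular closed point of a model $Y$ and $H$ a very ample line bundle on $Y$. Using a generator of $(\omega_Y\otimes H^d)_\xi$, we identify rational sections of this sheaf with rational functions.

\begin{Lemma}\label{key}
Let $v$ be a valuation of $\ol L$ that is nonnegative on $\cO_{Y,\xi}$, and let $0\neq u\in\ol L$. Then $v(\varphi_Y(u))\leq v(u)$ for some $\varphi\in\Omega(H^d)$.
\end{Lemma}

\begin{proof}
Write $(O,\nn)$ for $\cO_{Y,\xi}$. After multiplying $u$ by an element of $O$ we may assume that $u$ is integral over $O$. Let $\tau\subset O$ be the ideal generated by all $\varphi_Y(u)$ with $\varphi\in\Omega(H^d)$. It suffices to show that $u$ is integral over $\tau O[u]$. By \cite[6.8.3]{HS} it is enough to prove $v(u)\geq v(\tau)$ when $v$ is a real valuation that is positive on $\nn$. Suppose that $v(u)<v(\tau)$. Then $\qq=\{g\in O:v(g)>v(u)\}$ is an $\nn$-primary ideal containing $\tau$.

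Regard $O/\qq$ as a sheaf on $Y$, and resolve it by a complex $F_\bullet$ whose terms are finite sums of bundles $H^{-j}$ with $j\geq d$. Consider the models $\pi\colon Y'\to Y$ whose function field contains $u$. On these $u$ is regular near $\pi^{-1}(\xi)$. So pulling back and multiplying by $u$ gives a map
\[
\mu\colon O/\qq=\mathbb H^0_\xi(Y,F_\bullet)\longrightarrow\varinjlim\mathbb H^0_\mm(Y',\pi^*F_\bullet).
\]
This map is nonzero. Indeed, if $O_v$ is the valuation ring, then restriction along $\Spec O_v\to Y'$ sends $\mu(1)$ to the class of $u$ in $O_v/\qq O_v$, which is not zero.

Now $H^i_\xi(F_l)=0$ for $i\neq d$, and (V) is the same statement for the target. The hypercohomology spectral sequences therefore identify $\mu$ with the map on $d$th homology induced by the map of complexes
\[
u\colon H^d_\xi(Y,F_\bullet)\longrightarrow\varinjlim H^d_\mm(Y',\pi^*F_\bullet).
\]
At $\xi$, the complex $F_\bullet$ is the sum of a split exact complex and the minimal free resolution of $O/\qq$, which has length $d$. So every class in the $d$th homology on the left is represented by a cycle in the last term of the minimal part. These cycles form the module $\Tor_d^O(O/\qq,H^d_\nn(O))$, which is killed by $\qq$. Taking a component of a suitable cycle, we get $j\geq d$ and $\varepsilon\in H^d_\xi(H^{-j})$ with $\qq\varepsilon=0$ and $u\varepsilon\neq0$ in $E(H^j)$.

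Choose $\varphi\in\Omega(H^j)$ not vanishing on $u\varepsilon$. By the naturality of (D), its value on $u\varepsilon$ is the image of $\varphi_Y(u)\varepsilon\in H^d_\xi(\omega_Y)$ under a fixed functional. But $\varphi_Y(u)\in\tau\cdot(\omega_Y\otimes H^j)_\xi$ by Lemma \ref{skoda}, so $\varphi_Y(u)\varepsilon=0$. This is a contradiction.
\end{proof}

Fix a very ample $H_i$ on each of the models $Y_i$ in (G), and put
\[
N^i=\bigoplus_{k\geq0}H^0\bigl(Y_i,I^k(\omega_{Y_i}\otimes H_i^d)\bigr)t^k .
\]
This is a finitely generated torsion-free graded $A$-module. The elements of $D(N^i_k)$ are the sections of the $k$th sheaf over the preimage of $U$. A homomorphism $N^i\to A$ extends to $D(N^i)\to B$.

We define two graded ideals of $A$. Let $\fc_1$ consist of the elements whose action on each $N^i$ factors through a free module. Let $\fc_2$ be generated by the elements $\psi(\varphi_{Y_i}(1))$, where $1\leq i\leq m$, $\varphi\in\Omega(H_i^d)$, and $\psi\in\Hom_A(N^i,A)$ is homogeneous.

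\begin{Lemma}\label{two}
\begin{enumerate}[\rm (a)]
\item Both $\fc_1$ and $\fc_2$ have height at least two.
\item Let $v$ be a real valuation of $L$, nonnegative on $R$, and put $\sigma=\inf_{n\geq1}v(B_n)/n$. If $zt^e\in\fc_1$, then $v(B_{k+e})\leq k\sigma+v(z)$ for all $k\geq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given $v$, we extend it as in (G) and drop the index $i$. Elements of $N_k$ have value at least $kv(I)$.

(a) The assertion for $\fc_1$ holds because each $N^i$ is free at primes of height one. For $\fc_2$ it suffices to show that $\fc_2\not\subset Q$ for every graded prime $Q$ of height one. Let $v$ be the valuation of $A_Q$, so that $v(I)+v(t)\geq0$, and apply (G) to its restriction to $L$. By Lemma \ref{key} there is $\theta=\varphi_Y(1)\in N_0$ with $v(\theta)=0$. If $\theta\in QN_Q$, then $gt^k\theta\in QN$ for some $gt^k\in A\setminus Q$. Taking values gives $v(g\theta)>-kv(t)=v(g)$, which is false. So $\theta$ is part of a basis of $N_Q$, and $\psi(\theta)\notin Q$ for some homogeneous $\psi$.

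(b) Let $0\neq g\in B_n$, and choose $u\in\ol L$ with $u^n=g^k$. Over $U$, the quotient of $u$ by a local generator of $I^k\cO_Y$ is integral over $\cO_Y$. Hence $\varphi_Y(u)\in D(N_k)$ for all $\varphi\in\Omega(H^d)$. By Lemma \ref{key} we obtain $\theta\in D(N_k)$ with $v(\theta)\leq kv(g)/n$.

Multiplication by $zt^e$ on $N$ has the form $\sum_j\psi_j(-)\theta_j$, where $\theta_j\in N_{b_j}$ with $b_j\geq0$, and $\psi_j\colon N\to A$ has degree $e-b_j$. Applying this to $\theta$ gives
\[
v(z)+v(\theta)\geq\min_j\bigl(v(B_{k+e-b_j})+b_jv(I)\bigr)\geq v(B_{k+e}).
\]
Now take the infimum over $g$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ann}]
Fix homogeneous generators of $\fc_1$, and let $k_*$ bound their degrees. Let $zt^e$ be one of them, and let $z't^{e'}=\psi(\varphi_Y(1))$ be one of the generators of $\fc_2$, where $Y=Y_i$. We show that $(zt^e)^{r+1}z't^{e'}$ kills the homology in question. These products generate an ideal of height at least two by Lemma \ref{two}(a), so this proves the theorem.

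Put $n'=n-\sum k_i$, $k_0=n'+(r+1)e$ and $k_\Lambda=\sum_{i\in\Lambda}k_i$. The Koszul complex in degree $n$ has terms $B_{n'+k_\Lambda}$. Let $Y'$ be the normalized blow-up of $Y$ along $B_{k_0}\cdots B_{k_r}$, and put $\cM_i=B_{k_i}\cO_{Y'}$. Over $U$ we have $Y'=Y$ and $\cM_i=I^{k_i}\cO_Y$.

For $v$ and $\sigma$ as in Lemma \ref{two}(b) we have $v(z)\geq e\sigma$. So for $g\in B_{n'+k_\Lambda}$ that lemma gives
\[
v(B_{k_0})+\sum_{i\in\Lambda}v(B_{k_i})\leq(k_0+k_\Lambda)\sigma+(r+1)(v(z)-e\sigma)\leq v(z^{r+1}g).
\]
Since $Y'$ is normal, $z^{r+1}g$ is a section of $\cM_\Lambda$. We obtain maps
\[
B_{n'+k_\Lambda}\longrightarrow\Omega(\cM_\Lambda\otimes H^d)\longrightarrow D(N_{k_0+k_\Lambda})\overset{\psi}{\longrightarrow}B_{k_0+k_\Lambda+e'}.
\]
The first is $g\mapsto z^{r+1}g\varphi$, and the second sends $\varphi'$ to the restriction of $\varphi'_{Y'}(1)$ over $U$. They commute with multiplication by the $s_i$, and their composite is multiplication by $z^{r+1}z'$. Thus this map of Koszul complexes factors through a complex which is exact by Lemma \ref{skoda}.
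\end{proof}

\section{The length of saturated powers; the normal case}

We keep the notation of Section 2, and put $X=\Proj A$, $W=B/A=H^1_\mm(A)$ and $h(k)=\ell(B_k/A_k)$.

\begin{Theorem}\label{normal}
There is a real polynomial $P$ with $h(k)=P(k)+O(k^{d-2}\log k)$. If $R$ is $F$-finite of characteristic $p$, then $h(k)=P(k)+O(k^{d-2})$.
\end{Theorem}

We need two lemmas. Write $\Delta_uh(k)=h(k+u)-h(k)$. The first lemma follows the pattern of Hyers' stability theorem for additive maps.

\begin{Lemma}\label{num}
Let $r>\delta\geq0$ be integers. Suppose that a function $h\colon\mathbb N\to\mathbb R$ satisfies $|\Delta_{k_1}\cdots\Delta_{k_r}h(k_0)|\leq C(k_0+\dots+k_r)^\delta$ for all $k_0,\dots,k_r\geq k_*$. Then $h(k)=P(k)+O(k^\delta\log k)$ for a polynomial $P$.
\end{Lemma}

\begin{proof}
Put $\Phi_s(k_1,\dots,k_s)=\Delta_{k_1}\cdots\Delta_{k_s}h(0)$, and let $\|\Phi_s\|_n$ be the maximum of $|\Phi_s|$ for $0\leq k_i\leq n$. We have $\Delta_uh(k+k_*)=(\Delta_{u+k_*}-\Delta_{k_*})h(k)$. So after translating $h$ by $(r+1)k_*$ we may assume that $\|\Phi_r\|_n=O(n^\delta)$. The function $\Phi_s$ is symmetric, and
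\begin{equation}\label{add}
\Phi_s(k+k',\dots)=\Phi_s(k,\dots)+\Phi_s(k',\dots)+\Phi_{s+1}(k,k',\dots).
\end{equation}

Suppose that $s>\delta$ and $\|\Phi_{s+1}\|_n=O(n^\delta)$. By \eqref{add}, $\Phi_s(2\mathbf k)=2^s\Phi_s(\mathbf k)+O(n^\delta)$ if all $k_i\leq n$. Hence $\Psi(\mathbf k)=\lim_j2^{-js}\Phi_s(2^j\mathbf k)$ exists and differs from $\Phi_s(\mathbf k)$ by $O(n^\delta)$. It is additive in each variable by \eqref{add}, so $\Psi=\beta k_1\cdots k_s$. After subtracting $\beta k^s/s!$ from $h$ we have $\|\Phi_s\|_n=O(n^\delta)$. Repeating this, we reach $\|\Phi_{\delta+1}\|_n=O(n^\delta)$.

For $1\leq s\leq\delta$, \eqref{add} gives $\|\Phi_s\|_{2n}\leq2^s\|\Phi_s\|_n+2^s\|\Phi_{s+1}\|_{2n}$. This yields $\|\Phi_s\|_n=O(n^\delta\log n)$, first for $s=\delta$ and then for smaller $s$ by descending induction. Finally, $\Phi_1(k)=h(k)-h(0)$.
\end{proof}

For a bounded complex $C$ of graded $A$-modules, let $\lambda(C)_n$ be the total length of its homology in degree $n$. If $\mathbf z$ is a sequence of homogeneous elements, write $\lambda(\mathbf z;C)_n$ for the same number for the tensor product of $C$ with the Koszul complex of $\mathbf z$. The long exact sequence shows that
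\begin{equation}\label{up}
\lambda(z;C)_n\leq\lambda(C)_n+\lambda(C)_{n-\deg z}.
\end{equation}
It also shows that $H_j(C)_n$ embeds in $H_j(x;C)_n$ if $x$ kills $H_j(C)_{n-\deg x}$. If $y$ has degree zero, the kernel of $y$ on $H_j(x;C)_n$ is a quotient of $H_{j+1}(x,y;C)_n$. So if $x$ and $y$ kill the homology of $C$ in degrees $n-\deg x$ and $n$, then
\begin{equation}\label{down}
\lambda(C)_n\leq\lambda(x,y;C)_n.
\end{equation}

\begin{Lemma}\label{xy}
Every graded ideal $\fc\subset A$ of height at least two contains homogeneous elements $x$ and $y$, with $\deg y=0$, such that $\lambda(x,y;H^1_\mm(N))_n=O(n^{d-2})$ for every finitely generated reflexive graded $A$-module $N$.
\end{Lemma}

\begin{proof}
The prime $A_+$ has height one, so there is a nonzero $y\in\fc\cap\mm$. By homogeneous prime avoidance there is $x\in\fc A_+$ outside the minimal primes of $y$. Then $(x,y)$ has height two, and $x,y$ is $N$-regular.

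The module $V=H^1_\mm(N)$ has components of finite length, as $R$ is normal of dimension at least two. Since $H^0_\mm(N/xN)=0$, the element $x$ is $V$-regular and $V/xV\subset H^1_\mm(N/xN)$. So the kernel of $y$ on $V/xV$ embeds in $H^0_\mm(N/(x,y)N)$. This is a finitely generated module of dimension at most $d-1$ killed by a power of $\mm$, and its Hilbert function is $O(n^{d-2})$. As $\deg y=0$, the kernel and the cokernel of $y$ on $(V/xV)_n$ have the same length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Take $\fc$ and $k_*$ from Theorem \ref{ann} with $r=2d$, and $x,y\in\fc$ from Lemma \ref{xy}. Let $g_1,\dots,g_d$ generate a reduction of $I$. Choose $n_0\geq0$ with $H^i(X,\cO(n))=0$ for $i>0$ and $n\geq n_0$. Enlarge $k_*$ so that $k_*\geq n_0+\deg x$.

Let $k_0,\dots,k_{2d}\geq k_*$ and $n=k_0+\dots+k_{2d}$. Put $s_i=g_i^{k_i}$ for $i\leq d$. Choose $s_i\in B_{k_i}$ for $d<i\leq2d$ so that $s_1,\dots,s_{2d}$ are base point free. This is possible because the residue field is infinite and the closed fibre of the blow-up has dimension less than $d$. Let $\bs$ be the sequence of all $s_it^{k_i}$, and $\bs'$ that of the first $d$.

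The elements of $\bs'$ have no common zero on $X$, and $H^0(X,\cO(m))=A_m$. Hence $H_j(\bs';A)_m=0$ for all $j$ and all $m\geq k_1+\dots+k_d+n_0$. For $m\geq k_1+\dots+k_d+k_*$ it follows that
\[
H_j(\bs';B)_m\cong H_j(\bs';W)_m,\qquad H_j(\bs',x,y;B)_m\cong H_j(\bs',x,y;W)_m.
\]
In particular these modules have finite length. Adjoining the remaining elements of $\bs$ one at a time, we obtain
\[
\sum_j(-1)^j\ell(H_j(\bs;B)_n)=\Delta_{k_1}\cdots\Delta_{k_{2d}}h(k_0).
\]
On the other hand, Theorem \ref{ann}, \eqref{down}, \eqref{up} and Lemma \ref{xy} give
\begin{align*}
\lambda(\bs;B)_n&\leq\lambda(\bs,x,y;B)_n\leq2^d\max_{m\leq n}\lambda(\bs',x,y;W)_m\\
&\leq4^d\max_{m\leq n}\lambda(x,y;W)_m\leq Cn^{d-2},
\end{align*}
with $C$ independent of the $k_i$. Lemma \ref{num} yields the first assertion.

Now let $R$ be $F$-finite, with residue field $K$ and $[K:K^p]=p^\alpha$. We follow an argument from Hilbert--Kunz theory \cite{Se}, \cite{HMM}. For a reflexive sheaf $\cF$ on $X$, the $A$-module $N(\cF)=\bigoplus_{k\geq0}H^0(X,\cF(k))$ is finitely generated and reflexive. Put $h_\cF(k)=\ell(H^1_\mm(N(\cF))_k)$.

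Let $0\to\cF'\to\cF\to\cF''\to0$ be a complex of reflexive sheaves that is exact in codimension one. The corresponding complex of $A$-modules is split exact at all primes of height one. So the elements of $A$ that act null-homotopically on it form a graded ideal of height at least two. They kill the homology of the complex obtained by applying $H^1_\mm$. By \eqref{down} and Lemma \ref{xy} we get $h_\cF=h_{\cF'}+h_{\cF''}+O(k^{d-2})$.

Let $G$ be the Grothendieck group of the category of coherent sheaves on $X$ modulo those supported in codimension two. In this category the reflexive sheaves are closed under subobjects and extensions, and every object is a quotient of one. By the resolution theorem, $\cF\mapsto h_\cF$ induces a homomorphism from $G$ to functions modulo $O(k^{d-2})$.

The Frobenius push-forward $F_*$ multiplies ranks by $p^{d+\alpha}$. It acts by $p^{d-1+\alpha}$ on the subgroup of rank zero, which is generated by the structure sheaves of prime divisors. So $(F_*-p^{d-1+\alpha})(F_*-p^{d+\alpha})=0$ on $G$. Since $h_{F_*\cF}(k)=p^\alpha h_\cF(pk)$, it follows that
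\[
h(p^2k)-(p^d+p^{d-1})h(pk)+p^{2d-1}h(k)=O(k^{d-2}).
\]
This forces $\deg P\leq d$. Let $\rho(k)=h(k)-ak^d-bk^{d-1}$, where $a$ and $b$ are the coefficients of $k^d$ and $k^{d-1}$ in $P$. Then $\rho(k)=o(k^{d-1})$, and $\rho$ satisfies the same relation as $h$.

If a function $g(k)=o(k^{d-1})$ satisfies $g(pk)-qg(k)=O(k^{d-2})$ with $q\geq p^{d-1}$, then
\[
g(k)=-\sum_{j\geq0}q^{-j-1}\bigl(g(p^{j+1}k)-qg(p^jk)\bigr)=O(k^{d-2}).
\]
Apply this first to $g(k)=\rho(pk)-p^d\rho(k)$ with $q=p^{d-1}$, and then to $g=\rho$ with $q=p^d$.
\end{proof}

\section{The length of saturated powers; the general case}

Now let $R$ be any complete local ring and $I\subset\mm$. For a finitely generated module $M$ with an $I$-stable filtration $(M_k)$, put $h_M(k)=\ell(H^0_\mm(M/M_k))$. If no filtration is named, we use $M_k=I^kM$.

Suppose that $\dim M\leq d$. The module $\bigoplus_kH^0_\mm(M_k/M_{k+1})$ is finitely generated of dimension at most $d$, and is killed by a power of $\mm$. So for each fixed $e$,
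\begin{equation}\label{shift}
\ell(H^0_\mm(M_k/M_{k+e}))=O(k^{d-1}),\qquad\text{and hence}\quad h_M(k)=O(k^d).
\end{equation}
Call $a$ an \emph{upper constant} for $M$ if $h_M(k)\leq ak^d+O(k^{d-1})$, and a \emph{lower constant} if $h_M(k)\geq ak^d-O(k^{d-1})$. Any two stable filtrations are contained in shifts of each other. By \eqref{shift} and the left exactness of $H^0_\mm$, these notions therefore do not depend on the filtration. Using induced filtrations we see that upper constants add in short exact sequences and pass to submodules. Lower constants add in direct sums and pass from a submodule to the ambient module.

Let $s(P)$ denote the analytic spread of $I(R/P)$.

\begin{Proposition}\label{top}
Suppose that $R/\mm$ is algebraically closed and $\dim M=d\geq1$. Then $h_M(k)=ak^d+O(k^{d-1})$ for some $a\geq0$. We have $a>0$ if $s(P)=\dim R/P=d$ for some $P\in\Ass M$.
\end{Proposition}

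To handle nilpotents we need to lift saturated powers. For powers of a single saturated ideal, a lifting of this kind is used in \cite{C2}.

\begin{Lemma}\label{lift}
Suppose that $R/\mm$ is perfect and $\Ass R=\{P\}$. Put $\bar R=R/P$ and $\bar I=I\bar R$. There are $0\neq z\in\bar R$ and $e\geq0$ with $z(\bar I^{k+e})^{\sat}\subset(I^k)^{\sat}\bar R$ for all $k$.
\end{Lemma}

\begin{proof}
Suppose first that $\bar R$ has characteristic zero. Choose a finite map $R_0\to R$ from a complete regular local ring such that $R_0\to\bar R$ is injective. Then $R\subset R_P$, and $R_P$ is a finite local algebra over the fraction field of $R_0$. By separability there is an $R_0$-algebra map $\sigma\colon\bar R\to R_P$ lifting $\bar R\subset R_P/PR_P$.

The ring $R'=R[\sigma(\bar R)]$ is finite over $R_0$, so $zR'\subset R$ for some $0\neq z\in R_0$. If $\nn$ is the nilradical of $R'$ and $\nn^{e+1}=0$, then $\sigma(\bar I^{k+e})\subset(IR'+\nn)^{k+e}\subset I^kR'$. So the $R_0$-linear map $z\sigma\colon\bar R\to R$ sends $\bar I^{k+e}$ into $I^k$, and hence $(\bar I^{k+e})^{\sat}$ into $(I^k)^{\sat}$. Modulo $P$ it is multiplication by $z$.

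Now let $\bar R$ have characteristic $p$. As $P$ is nilpotent and contains $p$, there is a power $q$ of $p$ such that $g\equiv g'\pmod P$ implies $g^q=g'^q$. So if $g\in R$ maps into $(\bar I^j)^{\sat}$, then $g^q\in(I^{jq})^{\sat}$.

Since $\bar R$ is $F$-finite, there are $z\neq0$, finitely many $\theta_l\in\bar R$, and additive maps $\psi_l\colon\bar R\to\bar R$ with
\[
\psi_l(g^qg')=g\psi_l(g'),\qquad zg=\sum_l\psi_l(g)^q\theta_l.
\]
Let $I$ have $\mu$ generators, and put $e=q(\mu+1)$ and $j=\lceil k/q\rceil$. Then $\bar I^{k+e}\subset(\bar I^j)^{[q]}$. So $\psi_l$ sends $\bar I^{k+e}$ into $\bar I^j$, and $(\bar I^{k+e})^{\sat}$ into $(\bar I^j)^{\sat}$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
Let $P$ be a prime with $\dim R/P=d$. We claim that $h_{R/P}(k)=a_Pk^d+O(k^{d-1})$ for some $a_P$. This is clear if $I\subset P$ or $d=1$. Otherwise let $R'$ be the normalization of $R/P$. The filtration $\ol{I^kR'}$ is $I$-stable, so the estimate holds for $R'$ by Theorem \ref{normal} and \eqref{shift}. Each of the modules $R/P$ and $R'$ embeds in the other, and the claim follows. By \cite[Theorem 4.7]{KV}, $a_P>0$ if $s(P)=d$.

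Put $a=\sum\ell(M_P)a_P$, summed over the $d$-dimensional $P\in\Ass M$. A prime filtration and \eqref{shift} show that $a$ is an upper constant for $M$. It remains to see that it is a lower constant. The module $M$ contains a direct sum of submodules $M(P)$ with $\Ass M(P)=\{P\}$ and $M(P)_P=M_P$. So we may assume that $\Ass M=\Ass R=\{P\}$ and $I\not\subset P$.

Contract a composition series of $M_P$ to a chain of submodules $M^i\subset M$, and pick $\theta_i\in M^i\setminus M^{i-1}$. The chain induces a filtration of $H^0_\mm(M/I^kM)$. Its $i$th quotient contains the image of $(I^k)^{\sat}\theta_i$ in $M^i/(M^{i-1}+M^i\cap I^kM)$. By Lemma \ref{lift} it contains the image of $(\bar I^{k+e})^{\sat}$ under the map $g\mapsto gz\theta_i$ on $\bar R$. As $M^i/M^{i-1}$ is torsion-free over $\bar R$, the Artin--Rees lemma shows that the kernel of this map lies between $\bar I^k$ and $\bar I^{k-e'}$ for a fixed $e'$. So the $i$th quotient has length at least
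\[
h_{\bar R}(k+e)-\ell(H^0_\mm(\bar I^{k-e'}/\bar I^{k+e}))=a_Pk^d+O(k^{d-1}).
\]
Now sum over $i$.
\end{proof}

Next we separate the associated primes of $M$ according to their analytic spread. Choose $M'\subset M$ such that $\Ass M'$ consists of the $P\in\Ass M$ with $s(P)=\dim R/P$, and $\Ass M/M'$ consists of the others. Filter $M'$ by $M'\cap I^kM$. The next statement is a module version of known finiteness results for small analytic spread; compare \cite{CHS}.

\begin{Proposition}\label{split}
For $k\gg0$, the function $h_M(k)-h_{M'}(k)$ is nonnegative and is a polynomial with rational coefficients.
\end{Proposition}

\begin{proof}
Put $M''=M/M'$ and $T=R[It]$. The difference is the Hilbert function of the image of $\bigoplus_kH^0_\mm(M/I^kM)$ in $\bigoplus_kH^0_\mm(M''/I^kM'')$, which is a graded $T$-submodule. Since $\mm\notin\Ass M''$, we have $H^0_\mm(M''/I^kM'')\subset H^1_\mm(I^kM'')$. So it suffices to show that $H^1_\mm(N)$ is a finitely generated $T$-module, where $N=\bigoplus_{k\geq k_0}I^kM''t^k$ and $k_0$ is so large that $I^{k_0}M''\cap(0:_{M''}I)=0$.

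By Grothendieck's finiteness theorem \cite[9.5.2]{BS}, this holds if
\[
\depth N_Q+\height((\mm T+Q)/Q)\geq2\quad\text{for all primes }Q\not\supset\mm T.
\]
The inequality is clear if $Q\notin\Ass N$. If $Q\in\Ass N$, then $T/Q$ is the Rees algebra of $I(R/P)\neq0$ for some $P\in\Ass M''$. The height is then $\dim R/P+1-s(P)\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{assoc} it suffices to prove each expansion for $h_M(k)=\ell(H^0_\mm(M/I^kM))$, when this is positive for $k\gg0$. In (b) and (c) the ideals $I_k(J)$ localize to the saturated powers for $k\gg0$. The function $h_M$ is unchanged by a flat local extension $R\to R'$ for which $\mm R'$ is the maximal ideal.

(a) We may assume that $R$ is complete with algebraically closed residue field. Put $d'=\dim M'$. If $M'$ has finite length, then $h_{M'}$ is eventually constant. Otherwise $h_{M'}(k)=a'k^{d'}+O(k^{d'-1})$ with $a'>0$ by Proposition \ref{top}. In both cases (a) follows from Proposition \ref{split}, and $c\geq d'$.

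(b) Replace $R$ by the completion of $R[T]_{\mm R[T]}$, where $T$ is a variable. As $R$ is excellent, this preserves normality and the integral closedness of ideals \cite[Chapter 19]{HS}. It also preserves $F$-finiteness. Let $d=\dim R$. If $d\leq1$, or if $I$ has analytic spread less than $d$, then $h_R$ is eventually a polynomial; in the second case use Proposition \ref{split}. Otherwise $c=d$ by \cite[Theorem 4.7]{KV}. For $k\gg0$ the hypothesis gives $(I^k)^{\sat}=B_k$, so
\[
h_R(k)=\ell(B_k/A_k)+\ell(A_k/I^k).
\]
The last term is eventually a polynomial, because $A$ is finite over $R[It]$. Now apply Theorem \ref{normal}.

(c) Extend $R$ as in (a). We have a filtration $(I_k)$ with $I^k\subset I_k$ and $I_k=(I^k)^{\sat}$ for $k\gg0$, such that $C=\bigoplus_kI_k$ is finitely generated. We may assume that $I$ is not $\mm$-primary and that $d'\geq1$, since otherwise $h_R$ is eventually a polynomial.

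Let $N=\bigoplus_k(M'\cap I_k)$, an ideal of $C$. For a suitable large $g$ we have $N_{k+g}=I_gN_k\subset\mm N_k$ for $k\gg0$. The $C$-module $G=\bigoplus_kN_k/N_{k+g}$ is a finite sum of associated graded modules of $I_g$-stable filtrations on submodules of $M'$. So $\dim G\leq d'$. Since $G_k\subset R/I_{k+g}$, we have $H^0_\mm(G)=0$, and $\mm$ contains a $G$-regular element. The modules $G/\mm G$ and $N/\mm N$ agree in large degrees. Hence $\dim N/\mm N\leq d'-1$.

Let $\mathbf z$ be a sequence of $\mu$ generators of $It$, and put $N'=\bigoplus_k(M'\cap I^k)$. The Koszul homology $H_j(\mathbf z;N')$ vanishes in large degrees. So in large degrees the finitely generated $C$-module $H_j(\mathbf z;N)$ agrees with $H_j(\mathbf z;N/N')$ and has components of finite length. Its truncation is therefore supported on the support of $N/\mm N$, and has dimension at most $d'-1$.

Taking Euler characteristics, we see that $(1-T)^\mu\sum_kh_{M'}(k)T^k$ is a rational function whose poles are roots of unity and have order at most $d'-1$. Hence, for $k\gg0$, $h_{M'}(k)$ is a polynomial plus a quasi-polynomial of degree at most $d'-2$, both with rational coefficients. As $c\geq d'$, Proposition \ref{split} completes the proof.
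\end{proof}

\end{document}
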